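\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\underline{\textsc{Step} #1}: \textit{#2}\par\smallskip}

\begin{document}
\allowdisplaybreaks

\title[Breathers beyond the variational range]{Breather solutions of nonlinear wave equations beyond the variational range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mandel and Scheider found an unbounded sequence of weakly localized breathers of
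$$\partial_{tt}U-\Delta U+m^2U=Q(x)|U|^{p-2}U\quad\text{on }\T\times\R^N$$
for $2<p<\frac{2(N+1)}{N-1}$ and decaying $Q\geq0$. We remove the sign condition and enlarge the range of $p$ and $Q$. For $2\leq N\leq9$, every bounded $Q$ and every $p>2+\frac{4N}{N^2-1}$ are admitted. For $Q\equiv1$ we treat all $N\geq2$ and $p>2$, every mass and every period. These breathers are classical and have arbitrary amplitude. Except possibly at threshold periods, they decay exactly like $|x|^{(1-N)/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A breather is a real-valued solution of a wave equation that is periodic in time and localized in space. We look for breathers of
\begin{equation}\label{eq:main}
 \partial_{tt}U-\Delta U+m^2U=Q(x)|U|^{p-2}U\quad\text{on }\T\times\R^N,
\end{equation}
where $\T=\R/2\pi\Z$, $N\geq2$, $m\geq0$ and $2<p<\infty$. In one space dimension, square integrable breathers are known for the sine-Gordon equation and for special variable coefficients \cite{BCLS,HR,HOR}. For constant coefficients one typically finds small tails instead \cite{GGSZ}. In higher dimensions the tails decay, which leads to \emph{weakly localized} breathers: these are $q$-integrable in space for some finite $q>2$. They were computed numerically in \cite{FFGR} under the name of quasi-breathers. Radial time-periodic waves in $\R^3$ were also studied by Smiley \cite{Sm}. Scheider \cite{Sch} constructed radial weakly localized breathers near a nondegenerate stationary solution, for $N=3$, $p=4$ and frequencies above the mass.

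\medskip

The closest earlier result is that of Mandel and Scheider \cite[Theorem~1]{MS}, who use a dual variational method and need no spatial symmetry. For \eqref{eq:main} it yields an unbounded sequence of breathers in $L^q(\R^N;L^p(\T))$ if $0\leq Q\not\equiv0$ (with $Q>0$ for $m>0$) and
\begin{equation}\label{eq:MS}
 Q\in L^{\frac q{q-p}}(\R^N),\qquad 2<p<\frac{2(N+1)}{N-1}<q<\frac{2Np}{(N-1)p-2}.
\end{equation}
The case $Q\equiv1$, sign-changing $Q$, the regularity of breathers and the expected decay rate $|x|^{(1-N)/2}$ are left open there. This paper addresses these four points and the restriction on $p$.

\medskip

We keep the time symmetries $s\in\{1,\dots,5\}$ of \cite{MS}. In this order they are: none, even, odd, $\pi$-periodic and $\pi$-antiperiodic. A subscript $s$ on a function space indicates the symmetry. The corresponding sets of frequencies are
$$\I_1=\I_2=\Z,\qquad \I_3=\Z\setminus\{0\},\qquad \I_4=2\Z,\qquad \I_5=2\Z+1.$$
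We write $f(z):=|z|^{p-2}z$. A distributional solution of $\partial_{tt}U+\cL U=Qf(U)$ is a function with $Qf(U)\in L^1_{\rm loc}$ and
\begin{equation}\label{eq:weak}
 \int_{\T\times\R^N}U\,(\partial_{tt}+\cL)\Phi=\int_{\T\times\R^N}Qf(U)\,\Phi\qquad\text{for all }\Phi\in C_c^\infty(\T\times\R^N).
\end{equation}
Our first result requires neither a sign nor a symmetry of $Q$.

\begin{thm}\label{thm:general}
Let $N\geq2$, $2<p<\infty$, $m\geq0$, $s\in\{1,\dots,5\}$ and $Q\in L^\ell(\R^N)$ with $1\leq\ell\leq\infty$. Assume
\begin{equation}\label{eq:q}
\begin{gathered}
 \frac{2N}{N-1}<q<\frac{2N}{(N-2p)_+},\\
 \frac2{N+1}\leq\frac1\ell+\frac{p-2}q<\frac2N,\qquad \frac1\ell+\frac{p-1}q<1.
\end{gathered}
\end{equation}
Then \eqref{eq:main} has distributional solutions $U_j\in L^q(\R^N;C_s(\T))$, $j\in\N$, with $\|U_j\|_{L^q(\R^N;L^p(\T))}\to\infty$. They are nonconstant in time and do not belong to $L^2(\T\times\R^N)$. If $p$ is an even integer, the upper bound for $q$ in the first line of \eqref{eq:q} may be replaced by $q<\infty$.
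\end{thm}

Here $1/0=\infty$. For $\ell=\frac q{q-p}$ we have $\frac1\ell+\frac{p-2}q=1-\frac2q$, and \eqref{eq:MS} implies $q<\frac{2N}{N-2}$. Hence \eqref{eq:MS} implies \eqref{eq:q}, and Theorem~\ref{thm:general} contains Corollaries~1 and~2 of \cite{MS}.

\medskip

For $Q\equiv1$ and $p$ near $2$, the potential $|U|^{p-2}$ is of long range and Theorem~\ref{thm:general} does not apply. Our second result covers this case in every dimension, without any smallness assumption. Let $d$ be the dimension of the space of real trigonometric polynomials with symmetry $s$ and frequencies $|k|<m$.

\begin{thm}\label{thm:radial}
Let $N\geq2$, $2<p<\infty$, $m\geq0$, $s\in\{1,\dots,5\}$ and $Q(x)=Q_0(|x|)$, where $Q_0\in C^1([0,\infty))$ and $Q_0'\in L^1(0,\infty)$. Fix a subspace $G\subset C^2_s(\T)$ of dimension $2d+1$. We consider radial solutions $U\in C^2(\T\times\R^N)$ of \eqref{eq:main} with symmetry $s$ such that
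$$U(\cdot,0)\in G,\qquad \max_{t\in\T}|U(t,0)|=A.$$
\begin{itemize}
\item[(i)] If $m\notin\I_s$ and $\inf Q>0$, then for every $A>0$ there is such a solution and there are $c,C>0$ with
\begin{equation}\label{eq:sharp}
 c\leq(1+|x|)^{\frac{N-1}2}\big(\|U(\cdot,x)\|_{H^1(\T)}+\|\nabla_xU(\cdot,x)\|_{L^2(\T)}\big)\leq C
\end{equation}
for all $x\in\R^N$.
\item[(ii)] If $m\notin\I_s$ and $Q$ has any sign, the same holds for all small $A>0$.
\item[(iii)] If $m\in\I_s$ and $Q\equiv1$, then for every $A>0$ there is such a solution with $\|U(\cdot,x)\|_{L^p(\T)}\leq C(1+|x|)^{-1/p}$.
\end{itemize}
In (i) and (iii), $\|U\|_{L^q(\R^N;L^p(\T))}\to\infty$ as $A\to\infty$ for every $q>\frac{N(p-2)}2$.
\end{thm}

The last norm is finite for $q>\frac{2N}{N-1}$ in (i) and (ii), and for $q>Np$ in (iii). The estimate \eqref{eq:sharp} implies $|U(t,x)|\leq C(1+|x|)^{(1-N)/2}$ and $U\notin H^1(\T\times\R^N)$.

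\medskip

The main theorem of \cite{MS} is formulated for abstract operators, and Theorem~\ref{thm:general} has a counterpart in that setting. Let $2<p\leq q<\infty$ and let $\cL:C_c^\infty(\R^N)\to L^{q'}(\R^N)$ be linear and continuous. Function spaces are real, and operators are extended complex-linearly. We assume the following for all sufficiently large $k\in\N$.
\begin{itemize}
\item[(B1)] There are bounded linear operators $\cR_k:L^{q'}(\R^N)\to L^q(\R^N)$ with $\|\cR_k\|\to0$ as $k\to\infty$ and $\int\cR_kh\,(\cL-k^2)\phi=\int h\phi$ for all $h\in L^{q'}(\R^N)$, $\phi\in C_c^\infty(\R^N)$.
\item[(B2)] There is $0\neq\psi_k\in L^q(\R^N)$ with $\int\psi_k(\cL-k^2)\phi=0$ for all $\phi\in C_c^\infty(\R^N)$.
\end{itemize}

\begin{thm}\label{thm:abstract}
Assume (B1), (B2) and $Q\in L^{q/(q-p)}(\R^N)$. Then, for every $s\in\{1,\dots,5\}$, \eqref{eq:weak} has a sequence of solutions in $L^q(\R^N;H^1_s(\T))$ that are nonconstant in time and unbounded in $L^q(\R^N;L^p(\T))$.
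\end{thm}

In \cite{MS} one needs $\|\cR_k\|\leq Ck^{-\alpha}$ with $\alpha>1-\frac2p$, symmetry of $\cR_k$, $Q\geq0$, a compactness condition and a positivity condition. All of these are dropped here. The price is (B2), which holds for all the operators treated in the corollaries of \cite{MS}.

\medskip

Theorems~\ref{thm:general} and~\ref{thm:abstract} rest on a contraction argument around solutions of the linear equation. For the nonlinear Helmholtz equation this method is due to Guti\'errez \cite{Gut} and Mandel \cite{Man}, and its use for small breathers was suggested in \cite{MS}. We work in mixed norms that control $U$ uniformly in time, and we use high frequencies to obtain large solutions.

Theorem~\ref{thm:radial} is not perturbative in cases (i) and (iii). We take $|x|$ as the evolution variable, as Weinstein \cite{Wei} did on the half-line. The focusing equation then becomes a damped \emph{defocusing} wave equation on the circle, for which no power is supercritical. The analogous ODE argument for radial Helmholtz equations can be found in \cite{MMP}. Frequencies below the mass are exponentially unstable in this evolution, and we control them by the Borsuk--Ulam theorem.

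\medskip

Section~\ref{sec:app} contains applications and lists the cases that remain open. In Section~\ref{sec:proof} we derive the theorems from Propositions~\ref{prop:mixed}--\ref{prop:exterior}, which are proved in Section~\ref{sec:aux}.

\section{Applications and Examples}\label{sec:app}

\subsection{Breather Solutions for Constant Coefficients}

\begin{cor}\label{cor:const}
Let $N\geq2$, $2<p<\infty$, $m\geq0$ and $T,A>0$. Then
$$\partial_{tt}U-\Delta U+m^2U=|U|^{p-2}U\quad\text{on }\R\times\R^N$$
has a radial, weakly localized $C^2$-solution of minimal period $T$ with $\max_t|U(t,0)|=A$. If $\frac{mT}{2\pi}$ is not an odd integer, it satisfies \eqref{eq:sharp} with $\T$ replaced by $\R/T\Z$.
\end{cor}

\begin{proof}
By scaling we may assume $T=2\pi$. Apply Theorem~\ref{thm:radial} with $s=5$ and a space $G$ consisting of $\pi$-antiperiodic extensions of functions in $C_c^\infty(0,\frac\pi4)$. A nonzero $g\in G$ cannot have period $\pi$. It cannot have a period $\leq\frac{2\pi}3$ either, since it vanishes on an interval of length $\frac{3\pi}4$.
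\end{proof}

If $d=0$, then $G$ may be any line. So for $Q\equiv1$, $0\leq m<1$ and $s\in\{3,5\}$, \emph{every} nonzero $g\in C^2_s(\T)$ is the value at $x=0$ of a breather with \eqref{eq:sharp}. By the uniqueness in Proposition~\ref{prop:cauchy}, these are all the nontrivial radial classical solutions with this symmetry. In particular, none of them lies in $H^1(\T\times\R^N)$.

\subsection{Breather Solutions without Spatial Symmetry}

\begin{cor}\label{cor:range}
The conclusion of Theorem~\ref{thm:general} holds for some $q$ whenever $Q\in L^\ell(\R^N)$ and
\begin{equation}\label{eq:range}
 \frac2{N+1}-\frac{(N-1)(p-2)}{2N}<\frac1\ell<\frac{4-(p-2)(N-2p)_+}{2N}.
\end{equation}
In particular, it holds for every $Q\in L^\infty(\R^N)$ if $2\leq N\leq9$ and $p>2+\frac{4N}{N^2-1}$.
\end{cor}

\begin{proof}
By \eqref{eq:range}, some $q$ satisfies the first two conditions in \eqref{eq:q}. The third is then automatic for $N\geq3$. For $N=2$, take $q$ large if $\frac1\ell\geq\frac23$, and otherwise take $q>4$ with $\frac1\ell+\frac{p-2}q=\frac23$. Finally, $(p-2)(N-2p)_+\leq\frac{(N-4)^2}8<4$ for $2\leq N\leq9$.
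\end{proof}

For example, when $N=3$, \eqref{eq:MS} means $p<4$ and $\frac{4-p}4<\frac1\ell<\frac{4-p}3$, while \eqref{eq:range} allows all $p>2$ and $\frac{7-2p}6<\frac1\ell<\frac23$. By the last statement of Theorem~\ref{thm:general}, the cubic equation has breathers for every bounded $Q$ in every dimension $N\geq3$.

\subsection{Breather Solutions for Fractional and Perturbed Wave Equations}

Here and in the proof of Theorem~\ref{thm:general} we use the following resolvent estimate, see \cite{KRS}, \cite[Theorem~6]{Gut}, \cite[Theorem~2.1]{Ev} and \cite{KL}.

\begin{lem}\label{lem:LAP}
Let $N\geq2$, $\lambda>0$ and $1<a,b<\infty$ with
$$\frac1a>\frac{N+1}{2N},\qquad\frac1b<\frac{N-1}{2N},\qquad\frac2{N+1}\leq\frac1a-\frac1b\leq\frac2N.$$
Then $(-\Delta-\lambda^2\pm i\eps)^{-1}:L^a\to L^b$ is bounded uniformly in $\eps>0$. The distributional limit
$$\cR(\lambda)h:=\lim_{\eps\to0^+}\tfrac12\big((-\Delta-\lambda^2-i\eps)^{-1}+(-\Delta-\lambda^2+i\eps)^{-1}\big)h$$
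defines a real right inverse of $-\Delta-\lambda^2$ with $\|\cR(\lambda)\|_{a\to b}\leq C\lambda^{\frac Na-\frac Nb-2}$.
\end{lem}

We also need the Herglotz wave $\psi(x):=\int_{S^{N-1}}\cos(x\cdot\omega)\,d\omega$. It solves $-\Delta\psi=\psi$ and is $O(|x|^{(1-N)/2})$, so $\psi\in L^b$ for all $b>\frac{2N}{N-1}$.

\begin{cor}\label{cor:other}
Let $N\geq3$, $2<p\leq q$, $q\geq\frac{2(N+1)}{N-1}$ and $Q\in L^{q/(q-p)}(\R^N)$. The conclusion of Theorem~\ref{thm:abstract} holds for
\begin{itemize}
\item[(i)] $\cL=(-\Delta)^\gamma$ if $\gamma>\frac N{N+1}$ and $q<\frac{2N}{(N-2\gamma)_+}$;
\item[(ii)] $\cL=-\Delta+V$ if $V\in L^{N/2}(\R^N)+L^{(N+1)/2}(\R^N)$ and $q<\frac{2N}{N-2}$.
\end{itemize}
\end{cor}

This extends Corollary~3 and, for $N\geq3$, Corollary~4 of \cite{MS}. The choice $q=p$ admits every bounded $Q$.

\begin{proof}
(i) By \cite[Corollary~3.2]{HYZ}, as stated in \cite[Lemma~2]{MS}, there are right inverses with $\|\cR_k\|\leq Ck^{-2+\frac N\gamma(1-\frac2q)}$. The exponent is negative, which gives (B1). For (B2) take $\psi_k=\psi(k^{1/\gamma}\cdot)$.

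(ii) Put $q_1=\frac{2(N+1)}{N-1}$, $q_2=\frac{2N}{N-2}$ and $\alpha(v)=1-N(\frac12-\frac1v)$. Equip $Z=L^{q_1}\cap L^{q_2}$ with the norm $k^{\alpha(q_1)}\|h\|_{q_1}+\|h\|_{q_2}$. For $q_1\leq v\leq q_2$, Lemma~\ref{lem:LAP} and interpolation give
$$\|\cR(k)h\|_Z\leq Ck^{-\alpha(v)}\|h\|_{v'},\qquad\|h\|_v\leq k^{-\alpha(v)}\|h\|_Z.$$
Write $V=V_1+V_2$ with $V_1\in L^{(N+1)/2}$ and $\|V_2\|_{N/2}$ small. For large $k$,
$$\|\cR(k)V\|_{Z\to Z}\leq C\big(k^{-\frac2{N+1}}\|V_1\|_{\frac{N+1}2}+\|V_2\|_{\frac N2}\big)\leq\tfrac12.$$
Thus $\cR_k=(I+\cR(k)V)^{-1}\cR(k)$ satisfies (B1), with $\|\cR_k\|\leq Ck^{-2\alpha(q)}$, and $\psi_k=(I+\cR(k)V)^{-1}\psi(k\cdot)$ satisfies (B2).
\end{proof}

\subsection{Open Cases}

One would like to have breathers for all $N\geq2$, $p>2$ and $Q\in L^\infty(\R^N)$. We do not prove this. For general bounded $Q$, two ranges remain open.
\begin{itemize}
\item The range $2<p\leq2+\frac{4N}{N^2-1}$. The same threshold occurs for the nonradial Helmholtz equation in \cite{Man}.
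\item The range $(p-2)(N-2p)\geq4$ with $p$ not an even integer. It is nonempty only for $N\geq10$ and comes from the limited smoothness of $f$.
\end{itemize}
Theorem~\ref{thm:radial} covers both ranges for the radial coefficients admitted there. We also note that Theorem~\ref{thm:abstract} says nothing about operators violating (B2), to which \cite[Theorem~1]{MS} may still apply. The solutions in Theorems~\ref{thm:general} and~\ref{thm:abstract} have minimal periods $2\pi/k_j$ with $k_j\to\infty$. They are not the dual critical points of \cite{MS}, and we make no claim about the regularity or decay of the latter.

\section{Proofs of the theorems}\label{sec:proof}

\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:abstract}}

We look for solutions that depend on time through $\tau=kt$, where the large integer $k$ is even if $s=4$ and odd otherwise. Let $\zeta=\sin$ if $s=3$ and $\zeta=\cos$ otherwise. Let $H_*^\sigma$ be the space of real $\pi$-antiperiodic functions $h(\tau)=\sum_{n\text{ odd}}h_ne^{in\tau}$ with the parity of $\zeta$ and finite norm $(\sum|n|^{2\sigma}|h_n|^2)^{1/2}$. For such $h$, the function $h(k\,\cdot)$ has symmetry $s$. We abbreviate $L^aH^\sigma:=L^a(\R^N;H_*^\sigma)$.

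Given real operators $T_n=T_{-n}$, we set
\begin{equation}\label{eq:S}
 \sS F:=\sum_{n\text{ odd}}e^{in\tau}T_nF_n,
\end{equation}
where $F_n$ are the Fourier modes of $F$. Both $\sS$ and $f$ preserve real-valuedness, parity and antiperiodicity.

\begin{prop}\label{prop:mixed}
Let $1\leq a\leq2\leq b<\infty$, $\beta,\sigma\geq0$ and $\|T_n\|_{a\to b}\leq\theta|n|^\beta$. Then $\sS:L^aH^{\sigma+\beta}\to L^bH^\sigma$ has norm at most $2\theta$.
\end{prop}

For the fixed point argument we use exponents $a,\tilde a,b,q\in[1,\infty)$ and $\sigma_0,\sigma$ with
\begin{equation}\label{eq:exp}
 \frac1a=\frac1\ell+\frac{p-2}q+\frac1b,\qquad\frac1{\tilde a}=\frac1\ell+\frac{p-1}q,\qquad\frac12<\sigma_0\leq\sigma<p-1.
\end{equation}
If $p$ is an even integer, we omit the condition $\sigma<p-1$. Put
$$X:=L^bH^\sigma\cap L^qH^{\sigma_0},\qquad Y:=L^aH^\sigma\cap L^{\tilde a}H^{\sigma_0}.$$

\begin{prop}\label{prop:fixed}
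Assume \eqref{eq:exp} and $Q\in L^\ell(\R^N)$. Let $\sS$ have norm at most $\theta$ both from $L^aH^0$ to $L^bH^0$ and from $Y$ to $X$. There is $C_0=C_0(p,\sigma_0,\sigma)$ with the following property. If $W_0\in X$ and
$$\eta:=C_0\theta\|Q\|_\ell\|W_0\|_X^{p-2}\leq\tfrac12,$$
then $W=W_0+\sS[Qf(W)]$ has a solution $W\in X$ with $Qf(W)\in Y$ and $\|W-W_0\|_X\leq\eta\|W_0\|_X$.
\end{prop}

\begin{prop}\label{prop:helmholtz}
Under the assumptions of Theorem~\ref{thm:general} there are exponents as in \eqref{eq:exp}, with $(a,b)$ as in Lemma~\ref{lem:LAP}, and $\theta>0$ such that the following holds. For all $\mu\in[0,\frac12]$, the operator \eqref{eq:S} with $T_n=\cR(\lambda_n)$, $\lambda_n=\sqrt{n^2-\mu^2}$, satisfies the assumptions of Proposition~\ref{prop:fixed}.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Take $a=\tilde a=q'$, $b=q$, $\ell=\frac q{q-p}$, $\sigma=\sigma_0=1$ and $T_n=\cR_{k|n|}$. By (B1) and Proposition~\ref{prop:mixed}, Proposition~\ref{prop:fixed} applies with $\theta=\theta_k\to0$. Choose $A_k\to\infty$ with $\theta_kA_k^{p-2}\to0$, and put $W_0=A_k\zeta(\tau)\psi_k/\|\psi_k\|_q$. For large $k$ we obtain a fixed point $W$ with $\|W-W_0\|_X=o(A_k)$. Its first mode therefore satisfies $\|w_1\|_q\geq A_k/4$.

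Set $U(t,x)=W(kt,x)$. By (B1) and (B2), $(\cL-k^2n^2)w_n=[Qf(W)]_n$ in distributions for odd $n$. All modes of $U$ and $Qf(U)$ outside $k(2\Z+1)$ vanish. So \eqref{eq:weak} holds for test functions that are trigonometric polynomials in $t$. The Fourier series of a general test function converges in $C_c^\infty(\T\times\R^N)$, so \eqref{eq:weak} holds in general. Since $\|U\|_{L^q(\R^N;L^p(\T))}\geq\|w_1\|_q\to\infty$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k\geq2m$ and $\mu=m/k$. The function $U(t,x)=W(kt,kx)$ solves \eqref{eq:main} if
\begin{equation}\label{eq:scaled}
 \partial_{\tau\tau}W-\Delta W+\mu^2W=Q_kf(W),\qquad Q_k:=k^{-2}Q(\cdot/k).
\end{equation}
Note that $\|Q_k\|_\ell=k^{N/\ell-2}\|Q\|_\ell$. Take $\sS$ from Proposition~\ref{prop:helmholtz} and
$$W_0=A_k\zeta(\tau)\psi(\lambda_1\,\cdot),\qquad A_k^{p-2}=\eps k^{2-N/\ell}.$$
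As $\frac12\leq\lambda_1\leq1$, both $\|W_0\|_X$ and the $L^q$-norm of the first mode of $W_0$ are comparable to $A_k$, uniformly in $k$. Hence $\eta\leq C\eps$. For a small $\eps>0$ independent of $k$, Proposition~\ref{prop:fixed} gives a solution of $W=W_0+\sS[F]$, $F=Q_kf(W)$, with $\|w_1\|_q\geq cA_k$. As in the previous proof, $W$ solves \eqref{eq:scaled} in distributions. Since $\sigma_0>\frac12$, we have $U\in L^q(\R^N;C_s(\T))$. Moreover,
$$\|U\|_{L^q(\R^N;L^p(\T))}\geq cA_kk^{-N/q}=c'k^{\frac1{p-2}\left(2-\frac N\ell-\frac{N(p-2)}q\right)}\to\infty$$
by \eqref{eq:q}.

Suppose that $U\in L^2$. Then $w_1\in L^2$ and $(-\Delta-\lambda_1^2)w_1=F_1$. By Plancherel's theorem and dominated convergence, $(-\Delta-\lambda_1^2\pm i\delta)^{-1}F_1\to w_1$ in $L^2$ as $\delta\to0^+$. Thus $w_1=\cR(\lambda_1)F_1$. The fixed point equation then forces the first mode of $W_0$ to vanish, a contradiction.
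\end{proof}

\subsection{Proof of Theorem~\ref{thm:radial}}

From now on $\nu:=\frac{N-1}2$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\T)$. We write $u(r)$ for $u(\cdot,r)$. For $M\geq1$ let $f_M\in C^1(\R)$ agree with $f$ on $[-M,M]$ and be affine on each of the two remaining half-lines. Put $F_M(z)=\int_0^zf_M$. The radial equation with this nonlinearity is
\begin{equation}\label{eq:radial}
 u_{rr}+\frac{2\nu}ru_r-u_{tt}-m^2u+Q_0(r)f_M(u)=0,\qquad u(0)=g,\quad u_r(0)=0.
\end{equation}
Its energy
$$E(r):=\tfrac12\big(\|u_r\|^2+\|u_t\|^2-m^2\|u\|^2\big)+Q_0(r)\int_\T F_M(u)$$
satisfies
\begin{equation}\label{eq:dE}
 E'(r)=-\frac{2\nu}r\|u_r\|^2+Q_0'(r)\int_\T F_M(u).
\end{equation}

\begin{prop}\label{prop:cauchy}
For $g\in C^2_s(\T)$, problem \eqref{eq:radial} has a unique $C^2$-solution $u_g$ on each interval $[0,R]$. It has symmetry $s$, and $u_g(t,|x|)$ is of class $C^2$. The map $g\mapsto u_g$ is odd and continuous into $C^1(\T\times[0,R])$. If $\inf Q_0>0$, then for all large $M$
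\begin{equation}\label{eq:apriori}
 \sup_{r\geq0}\big(\|u_g(r)\|_{H^1}^2+\|\partial_ru_g(r)\|^2\big)\leq C(1+\|g\|_{C^1})^p,
\end{equation}
with $C$ independent of $M$ and $g$.
\end{prop}

If $\inf Q_0>0$ and $g$ ranges over a bounded set, we can thus fix $M$ with $|u_g|\leq M$ everywhere, so that $f_M(u_g)=f(u_g)$. We always do so. The next result exploits the damping.

\begin{prop}\label{prop:energy}
Let $\inf Q_0>0$, and let $E_g$ be the energy of $u_g$.
\begin{itemize}
\item[(i)] If $S\subset C_s^2(\T)$ is bounded, then $\limsup_{R\to\infty}\sup_{g\in S}E_g(R)\leq0$.
\item[(ii)] If $Q_0\equiv1$ and $E_g\geq0$ on $[0,\infty)$, then $\int_\T|u_g(r)|^p\leq C/(1+r)$.
\end{itemize}
\end{prop}

Let $\Pi$ be the orthogonal projection of $L^2_s(\T)$ onto the frequencies $|k|<m$. It has rank $d$. If $m\notin\I_s$, there is $c_0\in(0,1]$ with
\begin{equation}\label{eq:gap}
 \|h_t\|^2-m^2\|h\|^2\geq c_0\|h\|_{H^1}^2-C\|\Pi h\|^2\qquad(h\in H^1_s(\T)).
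\end{equation}
For $r\geq R_0$ we substitute $w=(r/R_0)^\nu u$ and cut off the nonlinearity at a small height $\eps$. This leads to
\begin{equation}\label{eq:ext}
 w_{rr}-w_{tt}-m^2w=\frac\kappa{r^2}w-\Gamma(r)\varphi(w),
\end{equation}
where
$$\kappa=\nu(\nu-1),\qquad\Gamma(r)=Q_0(r)(R_0/r)^{\nu(p-2)},\qquad\varphi(z)=\min\{|z|,\eps\}^{p-2}z.$$
The function $\varphi$ is odd and globally Lipschitz. By Duhamel's formula, the Cauchy problem for \eqref{eq:ext} is therefore globally well-posed for $(w,w_r)\in H^1_s\times L^2_s$, and its flow is odd. The same is true of the differential equation in \eqref{eq:radial} on $r>0$, in both directions. Put $\cN(r)^2:=\|w(r)\|_{H^1}^2+\|w_r(r)\|^2$.

\begin{prop}\label{prop:exterior}
Let $m\notin\I_s$. There are $\eps\in(0,1]$ and $R_*,K\geq1$ such that, whenever $R>R_0\geq R_*$, every solution of \eqref{eq:ext} with symmetry $s$ and $\Pi w(R_0)=\Pi w(R)=0$ satisfies
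\begin{equation}\label{eq:two}
 K^{-1}\cN(R_0)\leq\cN(r)\leq K\cN(R_0)\qquad(R_0\leq r\leq R).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Let $S=\{g\in G:\|g\|_\infty=A\}$. Radial projection is an odd homeomorphism from $S$ onto the sphere $S^{2d}$.

\step{1}{Choice of $R_0$ in (i) and (ii).}
Take $\eps,R_*,K$ from Proposition~\ref{prop:exterior}. For $R_0\geq R_*$ and $g\in S$, let $w_g$ solve \eqref{eq:ext} with the Cauchy data of $(r/R_0)^\nu u_g$ at $R_0$, and let $\cN_g$ be its norm as above. Let $C_1$ be the norm of the embedding $H^1(\T)\subset L^\infty(\T)$. We arrange that $|u_g|\leq M$ on $[0,R_0]$ for all $g\in S$ and that
\begin{equation}\label{eq:small}
 g\in S,\quad\Pi u_g(R_0)=0\quad\Longrightarrow\quad C_1K\cN_g(R_0)\leq\eps.
\end{equation}
In case (i), $\Pi u_g(R_0)=0$ and \eqref{eq:gap} give $\cN_g(R_0)^2\leq CE_g(R_0)$ with $C$ independent of $R_0$. By Proposition~\ref{prop:energy}(i), every large $R_0$ will do. In case (ii) take $M=1$ and $R_0=R_*$. Since $u_0=0$, both requirements hold for small $A$ by continuous dependence.

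\step{2}{Proof of (i) and (ii).}
For $R>R_0$, the map
$$S\to\R^{2d},\qquad g\mapsto\big(\Pi u_g(R_0),\,\Pi w_g(R)\big)$$
is odd and continuous. By the Borsuk--Ulam theorem it has a zero $g_R$. By Proposition~\ref{prop:exterior} and \eqref{eq:small}, $w_{g_R}$ satisfies \eqref{eq:two} and $|w_{g_R}|\leq\eps$ on $[R_0,R]$. Along a sequence $R\to\infty$ we have $g_R\to g\in S$. By continuous dependence, $w_g$ satisfies both estimates on $[R_0,\infty)$.

Thus $\varphi(w_g)=f(w_g)$. The function $(R_0/r)^\nu w_g$ is bounded by $\eps\leq M$ and solves the differential equation in \eqref{eq:radial} on $[R_0,\infty)$. By uniqueness it equals $u_g$ there. Hence $|u_g|\leq M$ everywhere, and $U(t,x)=u_g(t,|x|)$ is a classical solution of \eqref{eq:main}.

The pair $(u_g(r),\partial_ru_g(r))$ never vanishes, since otherwise backward uniqueness would give $g=0$. By continuity, \eqref{eq:sharp} holds for $|x|\leq R_0$, and $\cN_g(R_0)>0$. For $|x|\geq R_0$, \eqref{eq:sharp} follows from \eqref{eq:two}.

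\step{3}{Proof of (iii).}
The Borsuk--Ulam theorem gives $g_R\in S$ with $\Pi u_{g_R}(R)=0$, and hence $E_{g_R}(R)\geq0$. By \eqref{eq:dE} the energy is nonincreasing, so $E_{g_R}\geq0$ on $[0,R]$. A limit point $g$ of $g_R$ as $R\to\infty$ has $E_g\geq0$ everywhere. Now apply Proposition~\ref{prop:energy}(ii).

\step{4}{Unboundedness.}
Let $A\geq1$. All norms on $G$ are equivalent, so $\|g\|\geq cA$, and \eqref{eq:apriori} gives $\|u_g(r)-g\|\leq CrA^{p/2}$. Therefore $\|u_g(r)\|\geq cA/2$ for $r\leq c'A^{1-p/2}$. It follows that
$$\|U\|_{L^q(\R^N;L^p(\T))}\geq c''A^{1-\frac{N(p-2)}{2q}},$$
which tends to infinity if $q>\frac{N(p-2)}2$.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection*{Proof of Proposition~\ref{prop:mixed}}

Complexification increases the norm of $T_n$ at most by a factor $2$. Using Minkowski's inequality first with $b\geq2$ and then with $a\leq2$, we get
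\begin{align*}
 \Big\|\Big(\sum_n|n|^{2\sigma}|T_nF_n|^2\Big)^{1/2}\Big\|_b
 &\leq\Big(\sum_n|n|^{2\sigma}\|T_nF_n\|_b^2\Big)^{1/2}\\
 &\leq2\theta\Big(\sum_n|n|^{2(\sigma+\beta)}\|F_n\|_a^2\Big)^{1/2}
 \leq2\theta\|F\|_{L^aH^{\sigma+\beta}}.
\end{align*}
The same estimate for the tails shows that the series converges. \qed

\subsection*{Proof of Proposition~\ref{prop:fixed}}

We use the composition estimate
\begin{equation}\label{eq:chain}
 \|f(h)\|_{H^\sigma(\T)}\leq C\|h\|_{L^\infty(\T)}^{p-2}\|h\|_{H^\sigma(\T)}\qquad\big(\tfrac12<\sigma<p-1\big).
\end{equation}
On the line this is in \cite[Section~5.4.3]{RS}, and the periodic version follows by applying it to a cutoff of $h$. For $\sigma=1$ it is the ordinary chain rule. If $p$ is an even integer, it holds for all $\sigma>\frac12$ by the usual product estimate.

Since $H^{\sigma_0}\subset L^\infty$, the estimate \eqref{eq:chain} for $\sigma$ and $\sigma_0$ and H\"older's inequality in $x$ give
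$$\|Qf(W)\|_Y\leq C\|Q\|_\ell\|W\|_X^{p-1}.$$
Similarly, $|f(z)-f(\tilde z)|\leq C(|z|+|\tilde z|)^{p-2}|z-\tilde z|$ gives
$$\|Q(f(W)-f(\tilde W))\|_{L^aH^0}\leq C\|Q\|_\ell\big(\|W\|_X+\|\tilde W\|_X\big)^{p-2}\|W-\tilde W\|_{L^bH^0}.$$
Let $B=\{W\in X:\|W-W_0\|_X\leq\eta\|W_0\|_X\}$. For a suitable $C_0$, the map $W\mapsto W_0+\sS[Qf(W)]$ sends $B$ into itself and is a contraction for the norm of $L^bH^0$.

The set $B$ is complete for this norm. Indeed, a Cauchy sequence has a subsequence whose modes converge almost everywhere, and the limit lies in $B$ by Fatou's lemma. Banach's fixed point theorem finishes the proof. \qed

\subsection*{Proof of Proposition~\ref{prop:helmholtz}}\mbox{}

\step{1}{The exponents.}
Put $\frac1\rho=\frac1\ell+\frac{p-2}q\in[\frac2{N+1},\frac2N)$. Then $\frac1{\tilde a}=\frac1\rho+\frac1q<1$. If $\frac1{\tilde a}>\frac{N+1}{2N}$, take $a=\tilde a$ and $b=q$. Otherwise take
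$$\frac1a=\frac{N+1}{2N}+\delta,\qquad\frac1b=\frac1a-\frac1\rho$$
with small $\delta>0$. Then $b<q$, and $\frac1b<\frac{N-1}{2N}$ because $\frac1N<\frac2{N+1}$. In both cases $(a,b)$ is as in Lemma~\ref{lem:LAP}, and $a<2<b\leq q$.

Let $\beta=(\frac Na-\frac Nq-2)_+$. In the first case $\beta=0$. In the second case
$$\beta=\Big(\frac{N-3}2-\frac Nq+N\delta\Big)_+<p-\frac32$$
for small $\delta$, since $\frac Nq>\frac N2-p$. So we can choose $\sigma_0>\frac12$ with $\sigma:=\sigma_0+\beta<p-1$. The upper bound for $q$ was used only for this last inequality, which is not needed if $p$ is an even integer.

\step{2}{The estimates.}
We have $\frac12|n|\leq\lambda_n\leq|n|$, so Lemma~\ref{lem:LAP} gives $\|\cR(\lambda_n)\|_{a\to b}\leq C\lambda_n^{N/\rho-2}\leq C$. By Proposition~\ref{prop:mixed}, $\sS$ is bounded from $L^aH^0$ to $L^bH^0$ and from $L^aH^\sigma$ to $L^bH^\sigma$. It remains to bound $\sS$ from $Y$ to $L^qH^{\sigma_0}$.

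Let $\chi\in C_c^\infty(\R^N)$ be real and radial with $\chi=1$ on $\{|\xi|\leq2\}$. Split
$$\cR(\lambda)h=\chi(D/\lambda)\cR(\lambda)h+K_\lambda*h,\qquad K_\lambda(x)=\lambda^{N-2}K_1(\lambda x),$$
where $K_1$ is the convolution kernel of the multiplier $(1-\chi(\xi))/(|\xi|^2-1)$. By Bernstein's inequality,
$$\|\chi(D/\lambda_n)\cR(\lambda_n)\|_{a\to q}\leq C\lambda_n^{\frac Nb-\frac Nq}\lambda_n^{\frac Na-\frac Nb-2}\leq C|n|^\beta.$$
By Proposition~\ref{prop:mixed}, this part of $\sS$ maps $L^aH^\sigma$ to $L^qH^{\sigma_0}$.

The multiplier of $K_1$ is a smooth symbol of order $-2$. The standard kernel bounds for such symbols give, for each $\delta'\in(0,1)$ and all $\lambda\geq\frac12$,
$$|K_\lambda(x)|\leq K_*(x):=C_{\delta'}|x|^{2-N-\delta'}(1+|x|)^{-N-1}.$$
As $\rho>\frac N2$, we have $K_*\in L^{\rho'}$ for small $\delta'$. Minkowski's inequality yields the pointwise bound
$$\Big(\sum_n|n|^{2\sigma_0}|K_{\lambda_n}*F_n|^2\Big)^{1/2}\leq K_**\|F\|_{H_*^{\sigma_0}}.$$
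By Young's inequality and $\frac1{\tilde a}-\frac1q=\frac1\rho$, this part maps $L^{\tilde a}H^{\sigma_0}$ to $L^qH^{\sigma_0}$. All constants are independent of $\mu$. \qed

\subsection*{Proof of Proposition~\ref{prop:cauchy}}\mbox{}

\step{1}{The linear problem.}
For $g\in C^1(\T)$ and $F\in C(\T\times[0,R])$ consider
$$v_{rr}+\frac{2\nu}rv_r-v_{tt}=F,\qquad v(0)=g,\quad v_r(0)=0.$$
We interpret this problem mode by mode:
\begin{equation}\label{eq:volterra}
 v_k'(r)=r^{-2\nu}\int_0^ry^{2\nu}(F_k-k^2v_k)\,dy,\qquad v_k(0)=g_k.
\end{equation}
Each of these Volterra equations has a unique solution, which is of class $C^2$. We claim that these are the modes of a function $v=:\mathcal T(g,F)\in C^1(\T\times[0,R])$ with
\begin{equation}\label{eq:sup}
 D(r):=\max_\pm\|(v_r\pm v_t)(r)\|_\infty\leq\|g'\|_\infty+\int_0^r\|F(y)\|_\infty\,dy.
\end{equation}
First let $g$ and $F$ be trigonometric polynomials in $t$. The functions $a_\pm=v_r\pm v_t$ satisfy
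$$(\partial_r\mp\partial_t)(r^\nu a_\pm)=r^\nu F-\nu r^{\nu-1}a_\mp.$$
Integration along characteristics gives
$$r^\nu D(r)\leq J(r):=\int_0^r\big(y^\nu\|F(y)\|_\infty+\nu y^{\nu-1}D(y)\big)\,dy.$$
Hence $(r^{-\nu}J)'\leq\|F(r)\|_\infty$. Since $r^{-\nu}J(r)\to\|g'\|_\infty$ as $r\to0$, this proves \eqref{eq:sup}. For general data, \eqref{eq:sup} shows that the solutions belonging to the Fej\'er means of $g$ and $F$ converge in $C^1$. The claim follows.

\step{2}{Existence and regularity.}
Put $F(u)=m^2u-Q_0f_M(u)$. This is globally Lipschitz in $u$, and \eqref{eq:sup} gives
$$\|\mathcal T(g,F)(r)\|_\infty\leq\|g\|_\infty+r\|g'\|_\infty+r\int_0^r\|F(y)\|_\infty\,dy.$$
Picard iteration therefore produces a unique solution of $u=\mathcal T(g,F(u))$ in $C(\T\times[0,R])$, and $u\in C^1$ by Step~1. Gronwall's inequality and \eqref{eq:sup} give continuous dependence in $C^1$. Every $C^2$-solution of \eqref{eq:radial} satisfies this fixed point equation. Uniqueness implies oddness in $g$ and the symmetry $s$.

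Since $g'\in C^1$ and $\partial_tF(u)$ is continuous, comparison of modes shows $u_t=\mathcal T(g',\partial_tF(u))\in C^1$. Now \eqref{eq:volterra} becomes
$$u_r(t,r)=r^{-2\nu}\int_0^ry^{2\nu}\big(F(u)+u_{tt}\big)(t,y)\,dy.$$
Thus $u_r/r$ and $u_{rr}$ are continuous up to $r=0$, where both equal $(F(u)+u_{tt})/N$. Also $u_{tr}(0)=0$. It follows that $u(t,|x|)$ is of class $C^2$.

\step{3}{The a priori bound.}
Let $Q_*=\inf Q_0>0$, $\Lambda=(m^2+1)/Q_*$ and $M\geq M_0:=(2\Lambda)^{1/(p-2)}$. We have $f_M(z)/z\geq\min\{|z|,M\}^{p-2}$, and hence $F_M(z)\geq\Lambda(z^2-M_0^2)$. Applying this to half of the potential energy, we obtain
$$E+C_2\geq\tfrac12\big(\|u_r\|^2+\|u\|_{H^1}^2\big)+\tfrac12Q_*\int_\T F_M(u)$$
with $C_2$ independent of $M$. By \eqref{eq:dE}, $E'\leq2Q_*^{-1}|Q_0'|(E+C_2)$. Since $Q_0'\in L^1$ and $F_M(z)\leq|z|^p/p$, Gronwall's inequality yields \eqref{eq:apriori}. \qed

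\subsection*{Proof of Proposition~\ref{prop:energy}}

Put $I=\langle u,u_r\rangle$ and $P=\int_\T|u|^p$. By \eqref{eq:apriori}, $E$, $I$ and $P$ are bounded uniformly in $r$ and $g\in S$. Testing \eqref{eq:radial} with $u$ gives
\begin{equation}\label{eq:virial}
 2E+I'+\frac{2\nu}rI+\Big(1-\frac2p\Big)Q_0P=2\|u_r\|^2.
\end{equation}

(i) By \eqref{eq:dE}, $\int_1^\infty r^{-1}\|u_r\|^2\,dr\leq C$. Divide \eqref{eq:virial} by $r$ and integrate $I'/r$ by parts. This gives $\int_{\sqrt R}^Rr^{-1}E\,dr\leq C$ for $R>1$. On the other hand, \eqref{eq:dE} implies
$$E(r)\geq E(R)-C\int_{\sqrt R}^\infty|Q_0'|\qquad(\sqrt R\leq r\leq R).$$
Hence $E(R)\leq C/\log R+C\int_{\sqrt R}^\infty|Q_0'|$, uniformly in $g\in S$.

\medskip

(ii) Now $2\nu\|u_r\|^2=-rE'$, so \eqref{eq:virial} reads
$$(rE+\nu I)'+(N-2)E+\nu\Big(1-\frac2p\Big)P=-\frac{2\nu^2}rI.$$
As $I=\frac12(\|u\|^2)'$, integration by parts shows that $\int_1^Rr^{-1}I\,dr$ is bounded. Using $E\geq0$ we conclude that $E(r)\leq C/r$ for $r\geq1$ and that $\int_1^\infty P<\infty$. By \eqref{eq:apriori}, $P'$ is bounded, so $P(r)\to0$.

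Put $Z=\|\Pi u\|^2$. Then $Z(r)\to0$, and $E\geq\frac1pP-\frac{m^2}2Z$ implies
\begin{equation}\label{eq:PZ}
 P\leq C(r^{-1}+Z)\qquad(r\geq1).
\end{equation}
If $d=0$ we are done. Otherwise let $\omega>0$ be the minimum of $m^2-k^2$ over $k\in\I_s$ with $|k|<m$, and put $\mathcal D=\partial_r^2+\frac{2\nu}r\partial_r$. Projecting \eqref{eq:radial}, we find for large $r$
$$\mathcal DZ\geq2\omega Z-CZ^{\frac12}P^{\frac{p-1}p}\geq\tfrac32\omega Z-CP^{\frac{p-2}p}P\geq\omega Z-\frac1r.$$
The last step uses \eqref{eq:PZ} and $P\to0$.

For $C_3\geq2/\omega$ and $r^2\geq2/\omega$, the function $\bar Z=C_3/r$ satisfies $\mathcal D\bar Z\leq C_3r^{-3}\leq\omega\bar Z-\frac1r$. Fix a large $R_1$ and increase $C_3$ so that $Z(R_1)\leq\bar Z(R_1)$. The difference $Z-\bar Z$ tends to $0$ and cannot have a positive local maximum in $(R_1,\infty)$. Thus $Z\leq C_3/r$ there, and \eqref{eq:PZ} gives the claim. \qed

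\subsection*{Proof of Proposition~\ref{prop:exterior}}

Independently of $R_0$,
$$\sup_{r\geq R_0}|\Gamma|+\int_{R_0}^\infty|\Gamma'|\leq B_0:=2\|Q_0\|_\infty+\|Q_0'\|_1.$$
Choose $\eps$ small and $R_*$ large, so that $\eta:=|\kappa|R_*^{-2}+B_0\eps^{p-2}$ is as small as needed below. Let $\cN_*=\max_{[R_0,R]}\cN$.

\step{1}{Almost conservation.}
Put $H=\|w_r\|^2+\|w_t\|^2-m^2\|w\|^2$ and $\Psi(z)=2\int_0^z\varphi$. Then $0\leq\Psi(z)\leq\eps^{p-2}z^2$. The energy identity for \eqref{eq:ext} is
$$\frac d{dr}\Big(H-\frac\kappa{r^2}\|w\|^2+\Gamma\int_\T\Psi(w)\Big)=\frac{2\kappa}{r^3}\|w\|^2+\Gamma'\int_\T\Psi(w).$$
It involves $\Gamma'$, which is integrable even when $\Gamma$ is not. This is why every $p>2$ is allowed. Integration gives
\begin{equation}\label{eq:H}
 |H(r)-H(R_0)|\leq3\eta\cN_*^2\qquad(R_0\leq r\leq R).
\end{equation}

\step{2}{The frequencies below the mass.}
Let $e$ be a normalized sine or cosine of frequency $k$ in the range of $\Pi$. By \eqref{eq:ext}, $y=\langle w,e\rangle$ satisfies
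$$|y''-(m^2-k^2)y|\leq\eta\cN_*,\qquad y(R_0)=y(R)=0.$$
The maximum principle gives $|y|\leq\eta\cN_*/(m^2-k^2)$. Hence $\|\Pi w(r)\|\leq C\eta\cN_*$, with $C$ independent of $R_0$ and $R$.

\step{3}{Conclusion.}
By \eqref{eq:gap}, $c_0\cN^2-C\|\Pi w\|^2\leq H\leq\cN^2$. Together with \eqref{eq:H} and Step~2 this gives
$$c_0\cN(r)^2\leq\cN(R_0)^2+C\eta\cN_*^2.$$
For small $\eta$ we obtain $\cN_*^2\leq2c_0^{-1}\cN(R_0)^2$. Since $\Pi w(R_0)=0$, we also have
$$\cN(r)^2\geq H(r)\geq c_0\cN(R_0)^2-3\eta\cN_*^2\geq\tfrac12c_0\cN(R_0)^2$$
for small $\eta$. This is \eqref{eq:two} with $K^2=2/c_0$. \qed

\end{document}
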